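\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\usepackage[boxruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\Clear}{\textbf{Clear}}
\newcommand{\Merge}{\textbf{Merge}}

\title[Maximum overlap by merging envelopes]{Maximum overlap of a convex polyhedron and a convex polygon by merging envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kweon and Zhu showed that a translation maximizing the area in which a convex polygon meets a convex polyhedron can be computed deterministically in $O(n\log^2 n)$ time, where $n$ is the total number of vertices. We give a simpler proof, which also lowers the bound to $O(n\log n)$. The overlap is an intersection of half-planes with fixed slopes. We sort them by slope and merge their envelopes bottom up, in one recursive prune-and-search that takes linear time. The proof rests on the Brunn--Minkowski inequality and on cuttings of constant size. The same algorithm maximizes the overlap of any fixed number of convex polygons in deterministic linear time.
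\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}

A basic way to compare two shapes is to slide one over the other until they have as much area or volume in common as possible. For convex shapes this kind of shape matching is tractable, because a suitable root of the overlap is a concave function of the translation on its support.

Let $n$ be the total number of vertices. For two convex polygons, de Berg et al.\ \cite{deberg} find the best translation in $O(n\log n)$ time, and Chan and Hair \cite{chanhair} do so with a randomized algorithm in $O(n)$ expected time. For two convex polyhedra, Ahn, Brass and Shin \cite{abs} obtain $O(n^3\log^4 n)$ expected time, and Ahn, Cheng and Reinbacher \cite{acr} obtain $O(n\log^{3.5}n)$ time with high probability and an additive error. Chan and Hair also observe that multidimensional parametric search solves the latter problem in $O(n\operatorname{polylog}n)$ time.

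Kweon and Zhu \cite{kz} treat the mixed case of a convex polyhedron and a convex polygon, in deterministic $O(n\log^2 n)$ time. Their proof studies the $O(n^2)$ polygons in the space of translations across which the overlap changes its combinatorial type. It has three stages, a separate algorithm for maximizing over a plane, and a new prune-and-search theorem for families of parallel lines. It calls on the planar algorithm of \cite{deberg}, linear-time intersection of polyhedra \cite{chazelle92}, maximum cross-sections of polyhedra \cite{avis}, selection in sorted matrices \cite{fj}, and cuttings \cite{chazelle93}, and it runs several of these on infinitesimally shifted inputs. They deduce an $O(n\log^3 n)$ bound for three convex polygons, which they extend to $O(n\log^{2k-3}n)$ for $k$ polygons in \cite{kz2}.

\subsection*{Our results}
We prove the main theorem of \cite{kz} with one logarithmic factor to spare. Of the tools just listed we keep only cuttings, and we make no general position assumption.

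\begin{theorem}\label{thm_main}
Given a convex polyhedron $P$ and a convex polygon $Q$ in $\R^3$ with a total of $n$ vertices, a vector $v\in\R^3$ for which the area $|P\cap(Q+v)|$ is largest can be computed deterministically in $O(n\log n)$ time.
\end{theorem}

In the plane the same argument takes linear time. We know of no earlier deterministic linear bound, even for $k=2$.

\begin{theorem}\label{thm_polygons}
Fix $k\ge2$. Given convex polygons $P_1,\dots,P_k$ with a total of $n$ vertices, each listed in cyclic order, translations maximizing $|P_1\cap(P_2+v_2)\cap\dots\cap(P_k+v_k)|$ can be computed deterministically in $O(n)$ time.
\end{theorem}

Both are special cases of a statement about sections of a single polytope.

\begin{theorem}\label{thm_section}
Fix $d\ge 2$, and let $E\subset\R^d$ be the plane spanned by the first two coordinate vectors. Let $K\subset\R^d$ be a $d$-dimensional convex polytope given as the intersection of $n$ half-spaces, of which $O(1)$ have boundary parallel to $E$. A point $p\in K$ maximizing the area $|K\cap(p+E)|$ can be computed deterministically in $O(n\log n)$ time. If the other half-spaces are sorted by the direction of the projection of their normals to $E$, then $O(n)$ time suffices.
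\end{theorem}

The idea is as follows. A section of $K$ is bounded by lines whose slopes are fixed and whose intercepts are affine in $p$. Two envelopes of lines with separated slopes can be merged by binary search, and each comparison in the search asks for the sign of an affine function of $p$. We run many merges in parallel and settle their comparisons by recursing on a few hyperplanes. A recursive call starts from the envelopes that are already merged, so these calls get geometrically cheaper.

The closest earlier work is that of Chan and Hair \cite{chanhair}. They too group edges by slope, summarize the groups by quadratic polynomials, and enlarge the groups so that the recursion gets cheaper. Our merging scheme takes the place of their block structures, their separate evaluation procedure and their random sampling. Running a procedure on an unknown point is Megiddo's parametric search \cite{megiddo83}, and speeding up its oracle along the way is an idea of Frederickson (see \cite{fz}), also developed in \cite{fbs,fb}. Our trees are a stripped-down form of those of Overmars and van Leeuwen \cite{ovl}. The recursion on hyperplanes comes from Megiddo \cite{megiddo84}, and Ashur and Har-Peled \cite{ahp} likewise combine it with separating half-spaces in the ambient space. The polytope of Section~\ref{sec_polygons} is used in \cite{kz2} to find a placement with positive overlap.

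\subsection*{Organization of the Paper}
Section~\ref{sec_prelim} sets up notation and collects standard facts. Section~\ref{sec_trees} shows how to store and merge envelopes, and Section~\ref{sec_search} proves Theorem~\ref{thm_section}. Sections~\ref{sec_main} and~\ref{sec_polygons} deduce Theorems~\ref{thm_main} and~\ref{thm_polygons}.

\section{Preliminaries}\label{sec_prelim}

We work in the real RAM model, and all implied constants may depend on $d$. Write the polytope of Theorem~\ref{thm_section} as $K=\{p : b_i(p)\ge0 \text{ for all } i\}$, where $b_1,\dots,b_n$ are nonconstant affine functions. For $p\in K$ put $A(p)=|K\cap(p+E)|$. This is positive on the interior $\interior K$. With $e_1,e_2$ the basis of $E$, write
\[
  b_i(p+xe_1+ye_2)=b_i(p)+\alpha_ix+\beta_iy .
\]
Replace $e_2$ by $e_2+\lambda e_1$, where $\lambda>|\beta_i/\alpha_i|$ whenever $\alpha_i\ne0$. This shear preserves areas and the cyclic order of directions, and afterwards $\beta_i=0$ implies $\alpha_i=0$. Only $O(1)$ indices have $\beta_i=0$. Let $R_0$ be the open set on which $b_i>0$ for all of them.

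Scale the remaining $b_i$ so that $\beta_i=\pm1$. We call $\ell_i(x)=\alpha_ix+b_i(p)$ an \emph{upper line} if $\beta_i=-1$ and a \emph{lower line} if $\beta_i=1$. Both kinds occur, since $K$ is bounded. Let $U(x)$ be the minimum of the upper lines and $V(x)$ the minimum of the lower lines. For $p\in K$, the section through $p$ is $\{(x,y):-V(x)\le y\le U(x)\}$, so
\begin{equation}\label{eq_area}
  A(p)=\int\max\{0,\,U(x)+V(x)\}\,dx .
\end{equation}

\begin{proposition}\label{prop_concave}
On $K$, the function $A$ is continuous and $\sqrt A$ is concave.
\end{proposition}
\begin{proof}
The integrand in \eqref{eq_area} is continuous in $(p,x)$ and vanishes for $|x|$ larger than a bound independent of $p\in K$. This gives continuity. By convexity of $K$, the section through $(1-t)p+tp'$ contains the corresponding Minkowski combination of the sections through $p$ and $p'$. Concavity now follows from the Brunn--Minkowski inequality $|X+Y|^{1/2}\ge|X|^{1/2}+|Y|^{1/2}$ for nonempty compact convex sets in the plane \cite{schneider}.
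\end{proof}

\begin{corollary}\label{cor_cut}
Suppose $A$ agrees with a polynomial $q$ on an open set $\Omega\subset K$, and let $w$ be a point of the closure of $\Omega$ with $A(w)>0$. Then every $p\in K$ with $A(p)>A(w)$ satisfies $\nabla q(w)\cdot(p-w)>0$.
\end{corollary}
\begin{proof}
For $u\in\Omega$, concavity gives $\sqrt{A(p)}\le\sqrt{A(u)}+\nabla q(u)\cdot(p-u)\big/\bigl(2\sqrt{A(u)}\bigr)$. Let $u$ tend to $w$.
\end{proof}

The next lemma is the usual pruning step for hyperplanes in fixed dimension.

\begin{lemma}[\cite{megiddo84,chazelle93}]\label{lem_cutting}
Given $k$ hyperplanes in a space of fixed dimension, not necessarily distinct, one can compute in $O(k)$ time a set of $O(1)$ hyperplanes such that each open cell of their arrangement meets at most $k/2$ of the given ones.
\end{lemma}

One may take the hyperplanes spanned by the facets of a $(1/2)$-cutting \cite{chazelle93}. Alternatively, run Megiddo's search \cite{megiddo84} until half of the hyperplanes are decided, and collect the queries made along all of its $O(1)$ branches.

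Regions with few inequalities will be handled by brute force.

\begin{lemma}\label{lem_brute}
Let $F\subset\R^d$ be a flat and let $R$ be defined by $r$ strict linear inequalities. In time polynomial in $r$ we can find a point of $R\cap F$ or report that there is none. If $R\cap F$ is nonempty and bounded, we can also maximize a polynomial $q$ of degree at most two over its closure.
\end{lemma}
\begin{proof}
The first task is a linear program in fixed dimension: maximize the smallest slack, capped at $1$. For the second, take a maximizer $w$ on a face of least dimension. It is a critical point of $q$ on the affine hull of that face. It is the only one, since $q$ would be constant on a line of critical points, and this line would reach a smaller face. So we turn each set of at most $d$ inequalities into equations, solve the linear system for the critical point on the resulting subflat of $F$, and keep the best feasible solution among those that are unique.
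\end{proof}

\section{Envelope trees}\label{sec_trees}

The procedures in this section treat $p$ as a vector of indeterminates and compute with polynomials in $p$ of degree at most two. They learn about $p$ only through \emph{tests}. A test asks for the sign of an affine function of $p$ and counts as one step. Hence the output of a single run is correct for every $p$ at which its input is valid and the answers it received are true.

An \emph{envelope tree} is a binary tree with a line $\ell_i$ at each leaf. Each internal node stores an affine function $\theta$ of $p$, its \emph{threshold}, and a polynomial $\kappa$ in $p$ of degree at most two. For each $p$, a tree $T$ defines two functions of $x$. A leaf has $T(x)=\ell_i(x)$ and $\widehat T(x)=\alpha_ix^2/2+b_i(p)x$. A node with subtrees $T_1,T_2$ has
\[
  \bigl(T(x),\widehat T(x)\bigr)=
  \begin{cases}
    \bigl(T_1(x),\ \widehat T_1(x)\bigr) & \text{if } x\le\theta,\\
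    \bigl(T_2(x),\ \widehat T_2(x)+\kappa\bigr) & \text{if } x>\theta.
  \end{cases}
\]
We say that $T$ \emph{represents} a set of lines at $p$ if $T(x)$ is their minimum for all $x$, and $\widehat T$ is an antiderivative of $T$. A single leaf represents its line at every $p$.

\begin{lemma}\label{lem_search}
Let $T$ be an envelope tree of height less than $h$.
\begin{enumerate}[label=(\arabic*)]
\item Given an affine function $x$ of $p$, in $O(h)$ steps we can find the line that $T$ uses at $x$, and express $T(x)$ and $\widehat T(x)$ as polynomials in $p$ of degree at most one and two, respectively.
\item Let $\xi\in[-\infty,\infty]$ be unknown, and suppose that for any affine function $x$ of $p$ we can decide in $O(h)$ steps whether $\xi\le x$. In $O(h^2)$ steps we can find a line that agrees with $T$ on some interval $(\xi-\delta,\xi]$ with $\delta>0$ if $\xi$ is finite, and for all $x$ sufficiently far towards $\xi$ if $\xi=\pm\infty$.
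\end{enumerate}
\end{lemma}
\begin{proof}
Walk down from the root, comparing $x$ or $\xi$ with each threshold. For (2), note that the set of $x$ leading to a given leaf is an intersection of finitely many intervals of the forms $(-\infty,\theta]$ and $(\theta,\infty)$.
\end{proof}

\begin{lemma}[\Merge]\label{lem_merge}
Let $T_1,T_2$ be trees of height less than $h$ representing sets of lines $I_1,I_2$, where every slope in $I_1$ is at least every slope in $I_2$. In $O(h^2)$ steps, without modifying $T_1$ or $T_2$, we can produce a tree of height at most $h$ representing $I_1\cup I_2$.
\end{lemma}
\begin{proof}
The difference $\Delta=T_1-T_2$ is continuous, piecewise linear and nondecreasing in $x$. Put $\xi=\inf\{x:\Delta(x)\ge0\}$. Then $\xi\le x$ if and only if $\Delta(x)\ge0$, so Lemma~\ref{lem_search} gives a line $\ell_i$ of $T_1$ and a line $\ell_j$ of $T_2$ for $\xi$.

If $\xi$ is finite, then $\ell_i-\ell_j$ vanishes at $\xi$ and is negative just to its left. So $\alpha_i\neq\alpha_j$, and $\xi=(b_j(p)-b_i(p))/(\alpha_i-\alpha_j)$ is affine in $p$. Return a new root with subtrees $T_1,T_2$, threshold $\xi$, and $\kappa=\widehat T_1(\xi)-\widehat T_2(\xi)$. It selects the smaller of $T_1,T_2$ on each side of $\xi$, and $\kappa$ joins the two antiderivatives continuously.

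If $\xi=\infty$, then $\Delta<0$ everywhere, and if $\xi=-\infty$, then $\Delta\ge0$ everywhere. Either way the nondecreasing function $\Delta$ is bounded in the direction of $\xi$, so $\alpha_i=\alpha_j$. This equality tells us that $\xi$ is infinite. Return $T_1$ if $\Delta(0)<0$, and $T_2$ otherwise.
\end{proof}

\begin{lemma}\label{lem_area}
Suppose $p\in\interior K$. Given trees $T_1,T_2$ of height less than $h$ representing all upper lines and all lower lines, respectively, we can express $A(p)$ as a polynomial in $p$ of degree at most two in $O(h^2)$ steps.
\end{lemma}
\begin{proof}
The function $G=T_1+T_2=U+V$ is concave, positive at $0$, and negative for large $|x|$. So it has exactly two zeros $s<0<t$. We have $s\le x$ if and only if $x\ge0$ or $G(x)\ge0$, and $t\le x$ if and only if $x\ge0$ and $G(x)\le0$. For each zero, Lemma~\ref{lem_search} therefore gives a line from each tree. Their sum vanishes at that zero but not just to its left, so we can solve for the zero as an affine function of $p$. By \eqref{eq_area},
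\[
  A(p)=\widehat T_1(t)-\widehat T_1(s)+\widehat T_2(t)-\widehat T_2(s).\qedhere
\]
\end{proof}

\section{Prune-and-search on envelopes}\label{sec_search}

We now prove Theorem~\ref{thm_section}. Sort the upper lines, and separately the lower lines, by nonincreasing slope. This takes $O(n\log n)$ time in general and $O(n)$ time for sorted input. We show that everything else takes $O(n)$ time.

The algorithm has two global variables. The first is the largest area $\mu$ found so far, stored with a point that attains it. The second is a \emph{target region} $R$, defined by a growing list of strict linear inequalities. Initially $\mu=0$ and $R=R_0$. We maintain the following invariant.
\begin{enumerate}[label=(I\arabic*)]
\item\label{inv_R} Every $p\in\interior K$ with $A(p)>\mu$ lies in $R$.
\end{enumerate}

There is one recursive subroutine, \Clear, whose job is to shrink $R$ until it misses a given flat $F$. It also receives a \emph{phase number} $h$ and two lists of trees, one for each kind of line. The top call has $F=\R^d$, $h=1$, and one leaf for each line. Algorithm~\ref{alg_clear} gives an outline.

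\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{input}\SetKwInOut{Output}{effect}
\Input{A flat $F$, two lists of trees, and a phase number $h$}
\Output{$R\cap F=\varnothing$ (the call returns as soon as this is detected)}
\While{the lists contain more than two trees in total}{
  Pair up neighboring trees in each list\;
  Run \Merge\ on all pairs in parallel until at least half have finished\;
  Replace each finished pair by its merged tree, and increase $h$ by $1$\;
}
Find the lines $\ell_i,\ell_j$ that the two trees use at $x=0$; add $b_i>0$ and $b_j>0$ to $R$\;
Compute the area polynomial $q$ by Lemma~\ref{lem_area}\;
Find $w$ maximizing $q$ over the closure of $R\cap F$; if $q(w)>\mu$, set $\mu=q(w)$ and store $w$\;
Add $\nabla q(w)\cdot(p-w)>0$ to $R$\;
\caption{The subroutine \Clear}\label{alg_clear}
\end{algorithm}

For the analysis only, each call carries a set $\Omega$ on which all its answers to tests are true. The top call starts with $\Omega=R_0$, and any other call starts with a copy of its caller's current set. Whenever a call answers a test, its $\Omega$ is cut down to the points where that answer is true. To break ties we use the standard lexicographic rule, and write $p^\varepsilon=p+(\varepsilon,\varepsilon^2,\dots,\varepsilon^d)$. Each call maintains two more invariants.
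\begin{enumerate}[label=(I\arabic*),start=2]
\item\label{inv_Omega} The set $\Omega$ is open, and for each $p\in R\cap F$ we have $p^\varepsilon\in\Omega$ for all sufficiently small $\varepsilon>0$.
\item\label{inv_trees} Each list divides the sorted lines of its kind into consecutive groups, and each tree represents its group at every point of $\Omega$. The trees have height less than $h$, and there are at most $(7/8)^{h-1}n$ of them.
\end{enumerate}
All three invariants hold at the top call. Shrinking $R$ or $F$ preserves \ref{inv_Omega}, and shrinking $\Omega$ preserves \ref{inv_trees}. As long as $R\cap F$ is nonempty, so is $\Omega$, and the procedures of Section~\ref{sec_trees} run exactly as they would on a point of $\Omega$.

\begin{proposition}\label{prop_clear}
If the invariants hold when \textup{\Clear} is called on $F$, then the call terminates with $R\cap F=\varnothing$, and \ref{inv_R} still holds.
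\end{proposition}

We prove this in the next three subsections, by induction on $\dim F$.

\subsection{Answering tests}
Tests are answered in \emph{rounds}, as follows.

\begin{lemma}\label{lem_round}
Given $k$ tests, we can either detect that $R\cap F=\varnothing$ or answer at least half of them, preserving the invariants. This takes $O(1)$ calls to \textup{\Clear} on hyperplanes of $F$, one use of Lemma~\ref{lem_brute}, and $O(k)$ further time.
\end{lemma}
\begin{proof}
Each tested function that is not constant on $F$ vanishes on a hyperplane of $F$. Apply Lemma~\ref{lem_cutting} inside $F$ to these hyperplanes. Call \Clear\ on each of the $O(1)$ hyperplanes it returns, passing the current $h$ and a copy of the current lists of roots. If $F$ is a point, no calls are needed.

Now find a point of $R\cap F$, or detect that there is none. By induction, the convex set $R\cap F$ misses all the cleared hyperplanes. It therefore lies in a single open cell $\sigma$ of their arrangement in $F$, which the point identifies. At least half of the functions that are not constant on $F$ have no zero in $\sigma$, and we recognize each in constant time. Answer these by their sign on $\sigma$.

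If a tested function $\tau$ is constant on $F$, answer with the sign of the first nonzero number among $\tau|_F,\partial_1\tau,\dots,\partial_d\tau$, or with $0$ if they all vanish.

In both cases the answer is true at $p^\varepsilon$ for each $p\in R\cap F$ and all small $\varepsilon>0$. The answer $0$ is given only when $\tau$ vanishes identically, so $\Omega$ remains open.
\end{proof}

\subsection{Stage 1: merging}
Each iteration of the loop is a \emph{phase}. Suppose phase $h$ starts with $m\ge3$ trees. We form $k\ge\max\{1,(m-2)/2\}\ge m/4$ pairs and start \Merge\ on each. In each round, every unfinished merge runs until it is waiting on a test, and Lemma~\ref{lem_round} answers at least half of the waiting tests.

While fewer than half of the merges have finished, a round answers at least $k/4$ tests. By Lemma~\ref{lem_merge} there are only $O(kh^2)$ tests in all, so the phase ends after $O(h^2)$ rounds. We then abandon the unfinished merges and keep their input trees. The finished ones are correct on $\Omega$, have height at most $h$, and reduce the number of trees by at least $k/2\ge m/8$. Thus \ref{inv_trees} holds for $h+1$.

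\subsection{Stage 2: cutting off the flat}
When each list has a single tree, the call enters its last phase. Its $O(h^2)$ tests are answered one per round, by Lemma~\ref{lem_round} with $k=1$.

First find the lines $\ell_i,\ell_j$ used at $x=0$. On $\Omega$, the function $b_i$ is then the smallest intercept of an upper line and $b_j$ is the smallest intercept of a lower line. By \ref{inv_Omega} and continuity, the same is true on $R\cap F$. Impose $b_i>0$ and $b_j>0$ on both $R$ and $\Omega$, and return if $R\cap F$ has become empty. This preserves \ref{inv_R}, since these inequalities hold on $\interior K$, and it preserves \ref{inv_Omega}, since they are strict. Both $\Omega$ and $R\cap F$ lie in $R_0$, so both now lie in $\interior K$.

Lemma~\ref{lem_area} next yields a polynomial $q$ equal to $A$ on $\Omega$. Let $C$ be the closure of $R\cap F$. By \ref{inv_Omega} it lies in the closure of $\Omega$, so $q=A$ on $C$ by continuity. Use Lemma~\ref{lem_brute} to find a maximizer $w$ of $q$ on $C$. Since $C$ contains interior points of $K$, we have $A(w)>0$. Update $\mu$ so that $\mu\ge A(w)$, and add
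\[
  \nabla q(w)\cdot(p-w)>0
\]
to the inequalities of $R$. By Corollary~\ref{cor_cut}, this preserves \ref{inv_R}. On the other hand, $w$ maximizes $q$ over the convex set $C$, so $\nabla q(w)\cdot(p-w)\le0$ for every $p\in C$. Hence $R\cap F$ is now empty. This proves Proposition~\ref{prop_clear}.

\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm_section}]
When the top call returns, $R$ is empty. By \ref{inv_R} we have $A\le\mu$ on $\interior K$, and hence on $K$ by continuity. In particular $\mu>0$, so a point has been stored, and it maximizes $A$.

In phase $j$, a call makes $O(j^2)$ recursive calls, and each of them starts in phase $j$. So a call makes $O(h^3)$ recursive calls during phases up to $h$. Phase numbers never decrease along the recursion, whose depth is at most $d$. Therefore only $O(h^{3d})$ calls ever execute phase $h$.

Leave aside the uses of Lemma~\ref{lem_brute} for the moment. By \ref{inv_trees}, one execution of phase $h$ takes $O(h^2(7/8)^hn)$ time, not counting the time spent inside its recursive calls. The total is
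\[
  \sum_{h\ge1}O\bigl(h^{3d+2}\,(7/8)^h\,n\bigr)=O(n).
\]

Finally, there are always at least two trees, so $h=O(\log n)$ by \ref{inv_trees}. The whole algorithm thus has only polylogarithmically many calls and rounds. Each call adds at most three inequalities of its own to $R$. All uses of Lemma~\ref{lem_brute} together therefore take $(\log n)^{O(1)}=O(n)$ time.
\end{proof}

\begin{remark}
The implied constants are large, as is usual for recursion on the dimension. We do not claim that the algorithm is practical.
\end{remark}

\section{Maximum overlap of a convex polyhedron and a convex polygon}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
An affine change of coordinates multiplies all areas in planes parallel to $Q$ by the same factor, so we may assume that $Q$ lies in the $xy$-plane. The polyhedron $P$ has $O(n)$ facets and $Q$ has $O(n)$ edges. If only the vertices are given, a convex hull computation finds these in $O(n\log n)$ time \cite{ph}. Put
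\[
  K=\bigl\{(x,y,v_1,v_2,v_3)\in\R^5 : (x,y,v_3)\in P,\ \ (x-v_1,\,y-v_2)\in Q\bigr\}.
\]
This is the image of $P\times Q$ under an invertible linear map, so it is a five-dimensional polytope. It has one inequality for each facet of $P$ and one for each edge of $Q$. The only ones that involve neither $x$ nor $y$ come from horizontal facets of $P$, of which there are at most two.

Fixing $v=(v_1,v_2,v_3)$ gives a section of $K$ parallel to $E$ that is congruent to $P\cap(Q+v)$. So the last three coordinates of the point returned by Theorem~\ref{thm_section} form an optimal translation.
\end{proof}

\section{Maximum overlap of several convex polygons}\label{sec_polygons}

\begin{proof}[Proof of Theorem~\ref{thm_polygons}]
Let $K\subset\R^{2k}$ consist of the points $(u,v_2,\dots,v_k)$ with $u\in P_1$ and $u-v_j\in P_j$ for $2\le j\le k$. It is the image of $P_1\times\dots\times P_k$ under an invertible linear map, and its sections parallel to the $u$-plane are the overlaps $P_1\cap(P_2+v_2)\cap\dots\cap(P_k+v_k)$. The normals of its $n$ inequalities project to the edge normals of the polygons. These come in $k$ cyclically sorted lists, which we merge in $O(n)$ time. The sorted case of Theorem~\ref{thm_section} now applies.
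\end{proof}

\end{document}
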